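\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\git}{/\!\!/}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Desingularizations and ternary forms]{Desingularizations of the
moduli space of rank 2 bundles via ternary quadratic forms}
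\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space of semistable rank 2 bundles with trivial
determinant on a curve of genus $g\ge3$. Kiem and Li proved that its
Kirwan desingularization $K$ maps to its Seshadri desingularization $S$
by two smooth blow-downs. We give a short proof. Near the most singular
points, $S$ parametrizes ternary quadratic forms with generators of their
even Clifford algebras, and the Gram--Schmidt process gives coordinates
on $K$. One identity between diagonal matrices then produces the morphism
and identifies it with the blow-up that defines complete conics. The
proof needs neither elementary modifications nor Mori theory.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact Riemann surface of genus $g\ge3$ and
$H=H^1(\cO_X)$. We write $M_0$ for the moduli space of semistable rank 2
bundles on $X$ with trivial determinant, and $M_0^s$ for its stable
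locus. The other points of $M_0$ are the classes $[L\oplus L^{-1}]$ with
$\deg L=0$. Those with $L^2\not\cong\cO$ form the \emph{middle stratum},
and the remaining $2^{2g}$ are the \emph{deepest points}. We compare two
resolutions of $M_0$.
\begin{enumerate}
\item Seshadri's $\pi_S:S\to M_0$ is the closure of the set of bundles
$F\oplus F$, $F\in M_0^s$, in a moduli space of parabolic bundles
\cite{Se1}.
\item Kirwan's $\pi_K:K\to M_0$ is a sequence of three blow-ups
\cite{K2}. They give divisors $D^{(1)},D^{(2)},D^{(3)}$ in $K$, numbered
in the order of their creation.
\end{enumerate}
Let $\cA$ and $\cB$ be the tautological subbundles on the Grassmannians
$Gr(2,g)$ and $Gr(3,g)$ of subspaces of $H$. Projective bundles
parametrize lines. Our purpose is a new proof of the following result of
Kiem and Li \cite[Theorems 4.1 and 5.6]{KL}.

\begin{theorem}\label{main}
The identity of $M_0^s$ extends to a morphism $\rho:K\to S$, which is a
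composition
$$K\xrightarrow{\ f_\sigma\ }K_\sigma\xrightarrow{\ f_\epsilon\ }S$$
of two blow-ups along smooth centers. Each center has $2^{2g}$
components, one over each deepest point.
\begin{enumerate}
\item The exceptional divisor of $f_\epsilon$ is $f_\sigma(D^{(1)})$. On
each of its components, $f_\epsilon$ is the projection
$\pp(\Sym^2\cB^\vee)\to Gr(3,g)$.
\item The exceptional divisor of $f_\sigma$ is $D^{(3)}$. On each of its
components, $f_\sigma$ is the projection
$$\pp(\Sym^2\cA)\times_{Gr(2,g)}\pp(\det\cA\oplus H/\cA)
\longrightarrow\pp(\det\cA\oplus H/\cA).$$
\end{enumerate}
\end{theorem}

The proof in \cite{KL} has three stages. First, $\rho$ is extended across
four kinds of boundary points by successive elementary modifications.
Next, two contractions of $K$ are obtained from extremal rays, following
O'Grady \cite{OG}. Finally, $\rho$ is shown to descend to an isomorphism.
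Choe, Choy and Kiem \cite{CCK} used a similar strategy to identify
$K_\sigma$ with the space of Hecke cycles of Narasimhan and Ramanan
\cite{NR}. Kiem \cite{Ki} related Kirwan's blow-ups to stable maps, and
Yoo \cite{Yoo} proved an analogue of Theorem \ref{main} for Higgs
bundles.

We replace the three stages by one computation. A bundle near
$\cO\oplus\cO$ is given by a $3\times g$ matrix $A$ with columns in
$sl(2)=\cc^3$. The Gram--Schmidt process factors it as $A=dx$ with
$d=\diag(ur,urt,ur^2t)$, where $u$, $\tau=t^2$ and $\alpha=r^2$ are
equations of the three divisors in $K$. On the other side, a point of $S$
is a $GL(3)$-orbit of pairs consisting of a symmetric $3\times3$ matrix
and a $3\times g$ matrix, and our bundle corresponds to $(I,A)$. Moving
$d$ from the second entry to the first gives
$$(I,dx)\ \sim\ \big(\det(d)\,d^{-2},\,x\big)
=\big(\diag(u\alpha\tau,u\alpha,u),\,x\big).$$
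The right side is holomorphic on $K$, and this defines $\rho$. It is also
the normal form for blowing up the symmetric matrices of rank $0$ and
then those of rank $1$, and this gives the two blow-downs. Besides
standard complex geometry, we use only the constructions of $S$ and $K$
and Luna's slice theorem. No result of \cite{KL} or \cite{OG} is used.

Several ingredients are old. The description of limits of $2\times2$
matrix algebras as even Clifford algebras is in Seshadri's paper
\cite{Se1}, with a contribution by Ramanan; see also \cite{GL,Ba2}.
Nori's appendix \cite{No} resolves the linear local model by algebras
with generators. Proposition \ref{model} is an explicit form of their
picture, which we prove directly. The stratification of $S$ by the rank
of a conic is due to Balaji and Seshadri \cite{Ba,BS}. Describing nearby
bundles by quiver representations is a general method \cite{To}, of which
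Lemma \ref{ff} is an elementary case. The family in \S\ref{middle} is
that of \cite[\S4.1]{KL}, written with $\db$-operators, and Lemma
\ref{conics} is classical. What we add is the comparison of $K$ and $S$
through the displayed identity.

Sections 2 and 3 give local descriptions of $S$ and $K$. The morphism is
constructed in section 4 and factored in section 5. Section 6 derives the
two formulas on which the cohomological applications rest.

We use two standard facts without comment. Operators $\db+A$ on $X$ that
depend holomorphically on parameters define a holomorphic family of
bundles. An injective holomorphic map between manifolds of equal
dimension is an open embedding.

\section{Seshadri's desingularization}

Choose $p\in X$. A \emph{stable pair} $(E,\ell)$ is a semistable bundle
$E$ of rank 4 and degree 0 with a line $\ell\subset E_p$ that lies in no
proper subbundle of degree 0. This is parabolic stability for small
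weights. (Seshadri uses hyperplanes. Dualizing exchanges the two
conventions and induces the identity on $M_0$.) The following theorem
defines $S$.

\begin{theorem}[\cite{MS,Se1,Se2,BS}]\label{sesh}
Stability of pairs is an open condition, and stable pairs have a fine
projective moduli space $P$. For $F\in M_0^s$, the bundle $F\oplus F$
underlies a stable pair $\iota(F)$, unique up to isomorphism. The closure
$S$ of $\iota(M_0^s)$ in $P$ is smooth of dimension $3g-3$. The inverse
of $\iota$ extends to a morphism $\pi_S:S\to M_0$, which is an
isomorphism over $M_0^s$. It sends $(E,\ell)$ to the class $[F]$ for
which $E$ is S-equivalent to $F\oplus F$.
\end{theorem}

As usual, the universal property of $P$ applies to holomorphic families.

\subsection{Modules and bundles}
Identify $H$ with the space of antiholomorphic 1-forms, and choose a
basis $\omega_1,\dots,\omega_g$. By a \emph{module} we mean a finite
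dimensional module over the free algebra on $g$ letters, that is, a
vector space $V$ with endomorphisms $A_1,\dots,A_g$. Let $E(V)$ be the
bundle $X\times V$ with the holomorphic structure $\db+A$, where
$A=\sum A_j\omega_j$.

Fix a K\"ahler metric on $X$. By the Poincar\'e inequality there is
$\kappa>0$ such that $\|\db f\|\ge\kappa\|f\|$ in $L^2$ for all functions
$f$ of mean zero. Call $V$ \emph{small} if, for some Hermitian metric on
$V$, the operator norm of $A$ is less than $\kappa/2$ everywhere on $X$.

\begin{lemma}\label{ff}
If $V$ and $V'$ are small, then every homomorphism $f:E(V)\to E(V')$ is
constant and is a homomorphism of modules.
\end{lemma}

\begin{proof}
Write $f=f_0+f_1$, with $f_0$ constant and $f_1$ of mean zero. Then
$$\db f_1+(A'f_0-f_0A)+(A'f_1-f_1A)=0.$$
The middle term is harmonic, hence orthogonal to $\db f_1$. If
$f_1\ne0$, we get
$$\kappa\|f_1\|\le\|\db f_1\|\le\|A'f_1-f_1A\|<\kappa\|f_1\|,$$
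which is absurd. So $f_1=0$ and $A'f_0=f_0A$.
\end{proof}

\subsection{A local model}
Let $Q=\Sym^2\cc^3$ be the space of symmetric $3\times3$ matrices, with
the $GL(3)$-action $h\cdot q=hqh^T/\det h$. For $q\in Q$, let $C_q$ be
the space $\cc\oplus\cc^3$ with unit $1\in\cc$ and product
$$vw=-v^T\adj(q)\,w+q(v\times w),\qquad v,w\in\cc^3,$$
where $\adj(q)$ is the adjugate matrix. Since
$hv\times hw=\det(h)(h^T)^{-1}(v\times w)$, the map $1\oplus h$ is an
isomorphism $C_q\to C_{h\cdot q}$. Every isomorphism $C_q\to C_{q'}$
arises in this way, because $\cc^3$ is the kernel of the trace of left
multiplication and the product determines $q$.

The algebra $C_I$ is that of complex quaternions. We identify it with the
algebra of $2\times2$ matrices, so that $\cc^3=sl(2)$ and $SO(3)=PGL(2)$.
The orbit of $I$ consists of all invertible $q$. It is dense, so every
$C_q$ is associative.

Let $\cN=\cc^3\otimes H$ be the space of $3\times g$ matrices, with
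columns in $\cc^3$ and rows in $H$. Each $A\in\cN$ makes $\cc^2$ a
module, and so defines a rank 2 bundle $F_A$ with trivial determinant.
For $z=(q,x)\in Q\times\cN$, left multiplication by the columns of $x$
makes $C_q$ a module $V_z$. Put $E_z=E(V_z)$. Then
\begin{equation}\label{double}
E_{(I,A)}=F_A\oplus F_A.
\end{equation}
Let $Z\subset Q\times\cN$ be the set of $z=(q,x)$ such that
\begin{enumerate}
\item[(a)] the columns of $x$ generate the unital algebra $C_q$,
\item[(b)] the module $V_z$ is small,
\item[(c)] the pair $(E_z,\cc\cdot1)$ is stable.
\end{enumerate}
This set is open, independent of the basis of $H$, and invariant under
$h\cdot(q,x)=(h\cdot q,hx)$. The pairs in (c) define a $GL(3)$-invariant
holomorphic map $\Phi:Z\to P$.

\begin{proposition}\label{model}
\begin{enumerate}
\item The map $\Phi$ is a principal $GL(3)$-bundle over an open subset
$U$ of $S$. If $(I,A)\in Z$, then $F_A$ is stable and
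$\Phi(I,A)=\iota(F_A)$.
\item If $\rk q\le1$, then $E_z$ is an iterated extension of copies of
$\cO$, and {\rm(a)} implies {\rm(b)} and {\rm(c)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(I,A)\in Z$. By \eqref{double}, $F_A$ is semistable. A quotient
line bundle $L$ of degree 0 would give two independent maps
$F_A\oplus F_A\to L$. A nonzero combination of them would kill the marked
line, contrary to (c). So $F_A$ is stable and $\Phi(I,A)=\iota(F_A)$. The
orbits of such points are dense in $Z$, so $\Phi(Z)\subset S$.

Suppose that $\Phi(q,x)=\Phi(q',x')$. By Lemma \ref{ff} the two modules
are isomorphic, so they have the same annihilator. By (a), both $C_q$ and
$C_{q'}$ are the quotient of the free algebra by this ideal. Hence some
isomorphism $C_q\to C_{q'}$ takes $x$ to $x'$. The fibers of $\Phi$ are
therefore the $GL(3)$-orbits.

Given a point of $Z$, use (a) to choose three words in the columns of $x$
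whose components in $\cc^3$ are independent at that point. These
components form a $3\times3$ matrix $m(z)$ with $m(h\cdot z)=h\,m(z)$.
So the open set $\{\det m\ne0\}\subset Z$ is $GL(3)\times T$, where
$T=\{m=I\}$ is a manifold of dimension $6+3g-9=\dim S$. The map
$\Phi|_T$ is injective, hence an open embedding into $S$.

(2) We may assume $q=\diag(0,0,u)$. All products of the standard basis
vectors then vanish, except that $e_1e_2=-e_2e_1=ue_3$. So the columns of
$x$ act by strictly triangular matrices in the basis $1,e_1,e_2,e_3$.
Rescaling this basis makes these matrices arbitrarily small, which gives
(b). Triangularity also shows that $E_z$ is an iterated extension of
copies of $\cO$. Thus $E_z$ is semistable, and any proper subbundle of
degree 0 is killed by a nonzero map $E_z\to\cO$. By Lemma \ref{ff} this
map is a module homomorphism, so it cannot kill the generator $1$ of
$V_z$. This gives (c).
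\end{proof}

Tensoring all these bundles with a line bundle $L$ such that
$L^2\cong\cO$ gives the same model at $[L\oplus L]$. We will therefore
write out the arguments for only one deepest point,
$o=[\cO\oplus\cO]$.

\section{Kirwan's desingularization}

We recall the construction from \cite{K1,K2}. One has $M_0=\fR\git G$.
Here $\fR$ is the smooth variety of semistable rank 2 bundles $F$ with
trivial determinant and a basis of $H^0(F(k))$ up to scalar, for a fixed
$k\gg0$, and $G$ is the projective linear group that changes the basis.
At $F_0=L\oplus L^{-1}$ the stabilizer is $G_0=\Aut(F_0)/\cc^*$, and the
normal space to the orbit is $\cN=H^1(\End_0F_0)$. At a deepest point
this is the space $\cN$ of section 2, and $G_0=SO(3)$.

First blow up the orbits of the bundles $L\oplus L$ in $\fR$, and then
the strict transform of the locus of all $L\oplus L^{-1}$. After each of
these steps, delete the unstable points. They form the strict transform
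of the set of points whose orbit closure meets the center
\cite[\S7]{K1}, \cite{Re}. The result has a geometric quotient $M_2$.
Let $\Delta$ be the subset of the first exceptional divisor given in each
fiber $\pp\cN$ by the $3\times g$ matrices of rank at most 2. It is the
closure of the set of conjugates of the points
$\left[\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right]$, $b,c\in H$.
Finally, $K$ is the blow-up of $M_2$ along the image of the strict
transform of $\Delta$.

Represent $\cN$ by harmonic forms for the flat unitary structure on
$F_0$. For $A\in\cN$, let $F_A$ be $F_0$ with the holomorphic structure
$\db+A$. At $o$ this agrees with the earlier notation. We need the slice
theorem in the following form. An open set is called \emph{saturated} if
it is the preimage of an open set in the quotient.

\begin{lemma}\label{slice}
There are a saturated neighborhood $W$ of $0$ in $\cN$ and an equivariant
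biholomorphism from $G\times_{G_0}W$ onto a saturated open subset of
$\fR$, under which $A\in W$ represents $F_A$.
\end{lemma}

\begin{proof}
Apart from the last clause, this is Luna's theorem \cite{Lu}. So we start
with a Luna slice $W\subset\fR$ and reparametrize it. The group
$\Aut(F_0)$ acts on the family $F_A$. By averaging over a maximal compact
subgroup, extend the given basis of $H^0(F_0(k))$ to an equivariant
holomorphic frame of the spaces $H^0(F_A(k))$, for $A$ in a small
invariant ball. This maps the ball to $\fR$. Compose with the local
retraction $\exp(\xi)w\mapsto w$ onto $W$, where $\xi$ lies in an
invariant complement of $\mathrm{Lie}\,G_0$ in $\mathrm{Lie}\,G$.

We obtain a map $\psi$ from the ball to $W\subset\cN$ such that
$\psi(A)$ represents $F_A$. It is invertible near $0$, because the
Kodaira--Spencer maps of both families are isomorphisms onto
$H^1(\End_0F_0)$. The homogeneous Taylor terms of $\psi$ and $\psi^{-1}$
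are equivariant for the compact group, hence for $G_0$. So $\psi$ extends
to a $G_0$-equivariant biholomorphism between invariant neighborhoods of
$0$. Every such neighborhood contains a saturated one, and the lemma
follows by shrinking.
\end{proof}

Near the fiber over $[F_0]$, we may thus compute $K$ by performing the
blow-ups on $\cN$.

\begin{proposition}\label{charts}
\begin{enumerate}
\item The fiber of $\pi_K$ over a point $[L\oplus L^{-1}]$ of the middle
stratum is $\pp H^1(L^2)\times\pp H^1(L^{-2})$. Near each of its points,
$K$ has coordinates $(a,b,c,\tau)$, where $a\in H$, $\tau\in\cc$, and
$b,c$ vary in affine hyperplanes of $H^1(L^2),H^1(L^{-2})$ that miss the
origin. The fiber is $\{a=0,\tau=0\}$. A point with $\tau=t^2\ne0$ is the
stable bundle $F_A$ with
$A=\left(\begin{smallmatrix}a&tb\\tc&-a\end{smallmatrix}\right)$.
\item Near each point over $o$, for a suitable basis of $H$, coordinates
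on $K$ are given by $u,\alpha,\tau$ and the entries of
$$x=\begin{pmatrix}a\\b\\c\end{pmatrix}=
\begin{pmatrix}1&a_2&a_3&\cdots&a_g\\0&1&b_3&\cdots&b_g\\
0&0&c_3&\cdots&c_g\end{pmatrix},$$
where one of $u,c_3,\dots,c_g$ is set equal to $1$. Any of these that is
nonzero at the point may be chosen. The divisors
$D^{(1)},D^{(2)},D^{(3)}$ have equations $u,\tau,\alpha$, and the fiber
over $o$ is $\{u\alpha=0\}$. A point outside these divisors, with
$\alpha=r^2$ and $\tau=t^2$, is the stable bundle $F_A$ with
\begin{equation}\label{gs}
A=dx,\qquad d=\diag(ur,\,urt,\,ur^2t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $G_0=\cc^*$ acts on
$\cN=H\oplus H^1(L^2)\oplus H^1(L^{-2})$ with weights $0,1,-1$. Only the
second blow-up is visible, and its center is $H$. A point of the blow-up
is a vector $(a,tb,tc)$ with a direction $[b:c]$, and it is deleted
exactly when $b=0$ or $c=0$. Using $G_0$ and rescaling $(b,c)$, put $b$
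and $c$ in the chosen hyperplanes. The only remaining identification is
$t\mapsto-t$.

(2) A point of the first blow-up is a matrix $A=sB$ with a direction
$[B]$. If every vector in the column span of $B$ is isotropic, this span
is an isotropic line. A one-parameter subgroup of $SO(3)$ then contracts
$B$ to $0$, and the point is deleted. Otherwise, choose the basis of $H$
so that the first column of $B$ is not isotropic. The group $SO(3)$ is
transitive on non-isotropic lines, and the stabilizer of $\cc e_1$ is
$O(2)$. So our point lies in the open set $SO(3)\times_{O(2)}Y_1$, where
$Y_1$ is the locus on which $B$ has first column $e_1$. Coordinates on
$Y_1$ are $s$, the first row $a$ of $B$, and the matrix $B'$ formed by
the other two rows. The second center is the locus $\rk B=1$, which in
$Y_1$ is $\{B'=0\}$.

Now repeat this step with $B'=tB''$. If the columns of $B''$ span an
isotropic line, then $SO(2)$ contracts $B'$ to $0$ while fixing $s$ and
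$a$, and the point is deleted. Otherwise, operations on the columns
$2,\dots,g$ make the second column of $B''$ non-isotropic, and we rotate
it into $\cc e_2$. So our point lies in the open set
$SO(3)\times_\Gamma Y_2$. Here $\Gamma$ is the group of diagonal matrices
in $SO(3)$, and $Y_2$ is the affine space with coordinates $s,t,a,b$ and
$w=(0,0,w_3,\dots,w_g)$, on which $A$ has the rows
$$sa,\qquad stb,\qquad stw.$$
The two exceptional divisors are $\{s=0\}$ and $\{t=0\}$, and the strict
transform of $\Delta$ is $\{s=0,w=0\}$.

The element $\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ of
$\Gamma$ fixes $a$ and $b$, multiplies $(s,w)$ by $\varepsilon_1$, and
multiplies $t$ by $\varepsilon_3$. Hence $M_2$ is locally
$$Y_2/\Gamma=\{(a,b)\}\times\{\tau=t^2\}\times
\big(\{(s,w)\}/\pm1\big).$$
The last factor is the Veronese cone $\cc^{g-1}/\pm1$, and $K$ is
obtained by blowing up its vertex. This replaces it by
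$(\mathrm{Bl}_0\cc^{g-1})/\pm1$. Write $(s,w)=r(u,c)$ with one coordinate
of $(u,c)$ equal to $1$. The involution becomes $r\mapsto-r$, so
$\alpha=r^2$ is a coordinate on the quotient. Substitution gives
\eqref{gs}.
\end{proof}

\section{Construction of the morphism}

\begin{theorem}\label{morphism}
The map $\iota$ extends to a surjective morphism $\rho:K\to S$ over
$M_0$. It is an isomorphism outside the fibers over the deepest points.
\end{theorem}

We will extend $\iota$ to a holomorphic map into $P$ near each point of
$K$. Since $M_0^s$ is dense, these extensions agree on overlaps, take
values in $S$, and satisfy $\pi_S\rho=\pi_K$. The resulting map is
algebraic by GAGA, and it is surjective because $K$ is compact. For the
last assertion, it suffices to check that $\rho$ is injective on the
fibers over the middle stratum.

\subsection{Points over the middle stratum}\label{middle}
In the coordinates of Proposition \ref{charts}(1), let $F'$ and $F''$ be
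the bundles defined by the matrices
$$\begin{pmatrix}a&b\\ \tau c&-a\end{pmatrix},\qquad
\begin{pmatrix}a&\tau b\\ c&-a\end{pmatrix},$$
and put $E=F'\oplus F''$. For $\tau\ne0$ both matrices lie in the
$G_0$-orbit of $A$, so $E\cong F_A\oplus F_A$. At a point of the fiber we
have nonsplit extensions
$$0\to L\to F'\to L^{-1}\to0,\qquad 0\to L^{-1}\to F''\to L\to0$$
with classes $b$ and $c$. As $L\not\cong L^{-1}$, the spaces
$\Hom(E,L^{-1})$ and $\Hom(E,L)$ are one-dimensional. Every proper
subbundle of degree 0 therefore lies in $L\oplus F''$ or in
$F'\oplus L^{-1}$. A line in $E_p$ outside these two subbundles gives a
stable pair. The same line gives stable pairs at nearby points, and this
family extends $\iota$.

On the fiber, $F'$ and $F''$ are indecomposable, and their only line
subbundles of degree 0 are $L$ and $L^{-1}$ respectively. By the
Krull--Schmidt theorem, $E$ determines both extensions up to scalars,
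that is, the point $([b],[c])$. So $\rho$ is injective on the fiber.

\subsection{Points over the deepest strata}
In the coordinates of Proposition \ref{charts}(2), put
\begin{equation}\label{key}
q=\diag(u\alpha\tau,\,u\alpha,\,u).
\end{equation}
The columns of $x$ generate $C_q$. Indeed, if $c\ne0$ they span $\cc^3$.
If $u\ne0$, their span contains $e_1$ and $e_2$, and $e_1e_2=ue_3$. On
the fiber $\{u\alpha=0\}$ we have $\rk q\le1$. By Proposition
\ref{model}(2), $(q,x)$ lies in $Z$ along the fiber, and hence near it.

Outside the three divisors, \eqref{gs} gives $q=\det(d)\,d^{-2}$, so
$d\cdot(q,x)=(I,A)$. Therefore
$$\Phi(q,x)=\Phi(I,A)=\iota(F_A).$$
Thus $\rho=\Phi(q,x)$ is the required extension, and Theorem
\ref{morphism} is proved.\qed

\section{Blowing down Kirwan's desingularization}

We now blow up $S$ twice and show that the result is $K$.

\subsection{Two blow-ups}
Let $Q'$ be the blow-up of $Q$ at $0$. The strict transform of the cone
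$\{\rk q\le1\}$ is the smooth variety of pairs $(\Lambda,q)$, where
$\Lambda\subset\cc^3$ is a line and $q\in\Sym^2\Lambda$. Let $\tilde Q$
be the blow-up of $Q'$ along it.

\begin{lemma}\label{conics}
Let $n$ vary over the upper triangular unipotent $3\times3$ matrices. The
map
$$(n,u,\alpha,\tau)\longmapsto n\diag(u\alpha\tau,u\alpha,u)\,n^T$$
lifts to an open embedding $\cc^6\to\tilde Q$. In this chart
$\{\alpha=0\}$ is the second exceptional divisor, and $\{u=0\}$ is the
strict transform of the first.
\end{lemma}

\begin{proof}
Take the chart of $Q'$ on which $u=q_{33}$ defines the exceptional
divisor. Completing the square gives $q=u(n_3n_3^T+q')$, where
$n_3=(*,*,1)^T$ and $q'$ is symmetric and supported in the upper left
$2\times2$ block. Then $(u,n_3,q')$ are coordinates, and the second
center is $\{q'=0\}$. Take the chart of its blow-up on which
$\alpha=q'_{22}$ defines the exceptional divisor. Completing the square
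again gives $q'=\alpha(n_2n_2^T+\tau e_1e_1^T)$ with $n_2=(*,1,0)^T$.
Let $n$ have the columns $e_1,n_2,n_3$.
\end{proof}

Let $S_3\subset S_2\subset U$ be the images under $\Phi$ of the loci
$\{q=0\}$ and $\{\rk q\le1\}$ in $Z$. They are closed analytic subsets
of $U$, which we give the reduced structure. We have
$$S_2=\pi_S^{-1}(o).$$
Indeed, Proposition \ref{model}(2) gives one inclusion, and the other
follows from \eqref{key} and the surjectivity of $\rho$. So $S_2$ and
$S_3$ are compact, hence algebraic. After shrinking $U$, and $Z$ with it,
we may assume that $U$ misses the fibers over the other deepest points.

Let $f_\epsilon:K_\sigma\to S$ be the blow-up of the $2^{2g}$ loci $S_3$.
Let $f_\sigma:\tilde S\to K_\sigma$ be the blow-up of the strict
transforms of the $2^{2g}$ loci $S_2$. The maps $Z\to U$ and $Z\to Q$ are
submersions, and blowing up commutes with such base changes. So both
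centers are smooth, and
\begin{equation}\label{pullback}
\tilde S|_U=(\tilde Q\times_QZ)/GL(3).
\end{equation}

\subsection{Factorization of $\rho$}

\begin{theorem}\label{iso}
The morphism $\rho$ lifts to an isomorphism $\tilde\rho:K\to\tilde S$.
\end{theorem}

\begin{proof}
By Lemma \ref{conics} with $n=I$, the map \eqref{key} lifts to
$\tilde Q$. So $\rho$ lifts locally by \eqref{pullback}, and the lifts
glue because they agree on $M_0^s$. Outside the deepest fibers,
$\tilde\rho$ is an isomorphism by Theorem \ref{morphism}.

Consider a point over $o$ with $c\ne0$. After reordering the basis of
$H$, we may use the chart $c_3=1$. The first three columns of $x$ then
form an upper triangular unipotent matrix. Write $x=n^{-1}(I\,|\,x')$, so
that $(n,u,\alpha,\tau,x')$ are coordinates on $K$. We have
$$n\cdot(q,x)=\big(n\diag(u\alpha\tau,u\alpha,u)\,n^T,\ (I\,|\,x')\big).$$
Where the first three columns are independent, normalizing them to $I$
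identifies the quotient \eqref{pullback} with an open subset of
$\tilde Q\times\{x'\}$. So $\tilde\rho$ is the chart of Lemma
\ref{conics} times the identity in $x'$. In particular it is a local
isomorphism.

The remaining points over $o$ lie in charts with $u=1$, where they are
given by $\alpha=0$, $c=0$. They have codimension $g-1\ge2$. The zero set
of the Jacobian of $\tilde\rho$ is a divisor, so it must be empty. Hence
$\tilde\rho$ is an unramified covering of compact connected manifolds.
It is birational, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to describe the exceptional divisors and the centers. By Lemma
\ref{conics} and \eqref{key}, the exceptional divisor of $f_\sigma$ is
$\{\alpha=0\}=D^{(3)}$, and the strict transform of that of $f_\epsilon$
is $\{u=0\}=D^{(1)}$. Now let $a,b,c\in H$ be the rows of an arbitrary
$x\in\cN$.

For $q=0$, condition (a) says that $a,b,c$ are independent. So
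$S_3=Gr(3,g)$, and $x$ identifies $\cc^3$ with the fiber of $\cB^\vee$.
The normal space to $S_3$ is $Q$, so the exceptional divisor is
$\pp(\Sym^2\cB^\vee)$.

A point of the second center is the orbit of a triple $(\Lambda,q,x)$.
Move $\Lambda$ to $\cc e_3$, so that $q=\diag(0,0,u)$. Condition (a) now
says that $a,b$ are independent and $(u,\bar c)\ne0$, where $\bar c$ is
the class of $c$ in $H/\langle a,b\rangle$. An element
$\left(\begin{smallmatrix}h'&0\\ *&\lambda\end{smallmatrix}\right)$ of
the stabilizer of $\Lambda$ changes the basis $a,b$ by $h'$. It
multiplies $u$ by $\lambda/\det h'$, and it sends $c$ to $\lambda c$ plus
an arbitrary combination of $a$ and $b$. Therefore
$$(\Lambda,q,x)\longmapsto
\big(\langle a,b\rangle,\ [\,u\,a\wedge b:\bar c\,]\big)$$
is a holomorphic bijection, hence an isomorphism, from the center to
$\pp(\det\cA\oplus H/\cA)$. Up to a twist by a line, the normal space is
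$\Sym^2(\cc^3/\Lambda)$, and $x$ identifies $\cc^3/\Lambda$ with the
fiber of $\cA^\vee$. Since $\cA$ has rank 2,
$\pp(\Sym^2\cA^\vee)=\pp(\Sym^2\cA)$. This proves (2).
\end{proof}

\begin{remark}
Kiem and Li define $K_\sigma$ by contracting the
$\pp(\Sym^2\cA)$-direction of $D^{(3)}$. This forgets the Gram form of a
point of $\Delta$, which is $a^2+\tau b^2$ in our charts. They then
define $K_\epsilon$ by contracting the fibers of
$\pp(\Sym^2\cB^\vee)\to Gr(3,g)$. These are our maps $f_\sigma$ and
$f_\epsilon$, so we obtain both the existence of their contractions and
the isomorphism $K_\epsilon\cong S$.
\end{remark}

\section{Cohomological consequences}

The computations of Betti numbers and of the stringy E-function in
\cite[\S6]{KL} rest on two formulas, which now follow quickly. Write
$P_y$ for the Poincar\'e polynomial in the variable $y$.

\begin{corollary}[Kiem--Li]
We have
\begin{align*}
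P_y(K)-P_y(S)={}&2^{2g}(y^2+y^4+\cdots+y^{10})\,P_y(Gr(3,g))\\
&+2^{2g}(y^2+y^4)\,P_y(\pp^{g-2})\,P_y(Gr(2,g)),\\
\omega_K-\pi_K^*\omega_{M_0}={}&(3g-1)D^{(1)}+(g-2)D^{(2)}+(2g-2)D^{(3)}.
\end{align*}
In particular, $M_0$ has terminal singularities.
\end{corollary}

\begin{proof}
The first equality is the blow-up formula applied to Theorem \ref{main}.
Every exceptional component of $\pi_K$ meets a deepest fiber, so we can
check the second in the charts of Proposition \ref{charts}(2). Contract a
constant volume form on $\cN$ with a basis of the Lie algebra of $SO(3)$.
This gives a generator of $\omega_{M_0}$ near $o$, because the action is
free over $M_0^s$, whose complement has codimension at least 2. The three
centers upstairs have codimensions $3g$, $2g-2$ and $g-1$. Up to a unit,
and omitting the differentials of the other coordinates, the generator
pulls back to
$$(ur)^{3g-1}t^{2g-3}r^{g-2}\,dr\wedge dt
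=\tfrac14\,u^{3g-1}\tau^{g-2}\alpha^{2g-2}\,d\alpha\wedge d\tau.$$
The exponents on the right are the stated coefficients.
\end{proof}

\end{document}
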